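\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Yin}{Y_{\mathrm{in}}}
\newcommand{\Ynb}{Y_{\mathrm{nb}}}
\newcommand{\Yfar}{Y_{\mathrm{far}}}

\title{Finding $k$-Secluded Trees in Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{$k$-Secluded Tree} problem asks for a heaviest induced tree with at most $k$ neighbors in a vertex-weighted graph. Donkers, Jansen, and de Kroon solved it in time $2^{\Oh(k\log k)}n^4$ and asked whether a single-exponential dependence on $k$ is possible. We show that it is. All optimal trees can be counted and compactly enumerated in deterministic time $2^{\Oh(k)}n(n+m)$, and one can be found in randomized time $2^{\Oh(k)}(n+m)$. No algorithm runs in time $2^{o(k)}n^{\Oh(1)}$ unless $\mathsf{FPT}=\mathsf{W[1]}$. Our method also finds a heaviest connected $k$-secluded $\cF$-minor-free subgraph, in time $2^{\Oh(k)}n^{\Oh(1)}$ if $\cF$ contains a planar graph and in time $2^{k^{\Oh(1)}}n^{\Oh(1)}$ for every fixed $\cF$.
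\end{abstract}

\section{Introduction}

\paragraph{Background}
A vertex set $C$ of a graph is \emph{$k$-secluded} if its open neighborhood $N(C)$ has at most $k$ vertices. We call $C$ \emph{connected}, or a \emph{tree}, if it is non-empty and induces a connected graph, or a tree, respectively. Our subject is the following problem.

\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Large Secluded Tree (LST)}\hfill\textbf{Parameter:} $k$\\
\textbf{Input:} A graph $G$ with $n$ vertices and $m$ edges, positive integer vertex weights $w$, and an integer $k\ge0$.\\
\textbf{Task:} Find a $k$-secluded tree of maximum weight, if there is one.
\end{minipage}}\medskip

Golovach, Heggernes, Lima, and Montealegre~\cite{GHLM} gave a fixed-parameter algorithm whose dependence on $k$ is double-exponential. The best bound we know of is $2^{\Oh(k\log k)}n^4$, due to Donkers, Jansen, and de Kroon~\cite{DJK}, who also enumerate compact descriptions of all optimal trees. They raise two questions. Can the dependence on $k$ be made single-exponential? And what can be done when trees are replaced by connected $\cF$-minor-free graphs, of which they are the case $\cF=\{K_3\}$?

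\paragraph{Results}
We settle the first question. All maximum-weight $k$-secluded trees can be counted and described in deterministic time $2^{\Oh(k)}n(n+m)$ (Theorem~\ref{thm:enum}), and a randomized algorithm finds one in time $2^{\Oh(k)}(n+m)$ (Theorem~\ref{thm:linear}). A running time of $2^{o(k)}n^{\Oh(1)}$, even for unit weights, would imply $\mathsf{FPT}=\mathsf{W[1]}$ (Theorem~\ref{thm:lower}).

For the second question we obtain time $2^{\Oh(k)}n^{\Oh(1)}$ whenever $\cF$ contains a planar graph. The same holds for every property of bounded-treewidth graphs expressible in counting monadic second-order logic, CMSO (Theorem~\ref{thm:tw}). For arbitrary $\cF$ we obtain time $2^{k^{\Oh(1)}}n^{\Oh(1)}$ (Theorem~\ref{thm:minor}); here we do not reach a single-exponential bound.

\paragraph{Techniques}
The algorithm of~\cite{DJK} grows a tree from one vertex, and may have to see $\Theta(k^2)$ neighbors before it recognizes one that belongs to $N(C)$. The vertices of $N(C)$ with many neighbors in $C$ are responsible for this delay, so we locate them first. We maintain a feedback vertex set $X$ of the whole graph, however large, and branch on minimum cuts between the root and $X$, as in the enumeration of important separators~\cite{CLL,Marx}. Each branch either confines $C$ to a region with $\Oh(k)$ vertices of $X$, or finds a large flow that allows $X$ to be made smaller. In such a region we find $\Oh(k)$ vertices that include every vertex of $N(C)$ with more than three neighbors in $C$. Once their roles are guessed, the branching of~\cite{DJK} needs depth only $\Oh(k)$.

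Shrinking a deletion set by means of a large flow is an idea of Jansen, de Kroon, and W{\l}odarczyk~\cite{JKWtw}, who use it to approximate $\cH$-treewidth. Our linear-time algorithm follows a separate route. It combines random separation~\cite{CCC} with a local version of Cao's analysis of maximum-degree branching~\cite{Cao}.

\paragraph{Related work}
For finitely many forbidden \emph{induced} subgraphs, Jansen et al.~\cite{JKW} obtain a single-exponential algorithm by listing the maximal solutions. They observe that trees can have $\Omega((n/k)^k)$ maximal solutions, so their theorem does not extend to our setting. Golovach et al.~\cite{GHLM} remark that recursive understanding applies when a planar minor is excluded, with a double- or triple-exponential dependence. Bla\v{z}ej et al.~\cite{BJORS} generalize important separators to hereditary CMSO constraints, with non-uniform algorithms.

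Lower bounds in this area usually assume the Exponential Time Hypothesis (ETH). A recent preprint of Tsur~\cite{Tsur} reports that ETH has been refuted and that \textsc{Feedback Vertex Set} has a randomized subexponential algorithm. We have not examined those results and do not use them. Our lower bound needs only $\mathsf{FPT}\ne\mathsf{W[1]}$, which follows from ETH but is not known to us to imply it.

\paragraph{Organization}
Section~\ref{sec:frame} develops the localization step for general graph classes. Sections~\ref{sec:enum} and~\ref{sec:linear} contain the two algorithms for trees, and Section~\ref{sec:lower} the lower bound. Section~\ref{sec:minor} treats excluded minors, and Section~\ref{sec:concl} lists what remains open.

\section{Framework for localizing secluded subgraphs}\label{sec:frame}

Graphs are simple and undirected, and arithmetic operations take unit time. See~\cite{Cygan} for standard notions. The function $A\mapsto|N(A)|$ is submodular. The \emph{closure} of a set $M$ in a rooted forest is obtained by adding all lowest common ancestors of pairs from $M$. It has size at most $2|M|$, and each component left by its removal has at most two edges to it~\cite{FLMS}.

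\begin{definition}[\cite{DJK}]
A \emph{description} $(r,\X)$ consists of a vertex $r$ and a family $\X$ of disjoint non-empty subsets of $V(G)\setminus\{r\}$ with the following property. Whenever $S$ picks one vertex from each member of $\X$, the component of $r$ in $G-S$ is a tree with neighborhood exactly $S$. These trees are \emph{described} by $(r,\X)$. A set of descriptions is \emph{non-redundant} if no tree is described twice.
\end{definition}

\begin{definition}
A \emph{guess} is a pair $(I,O)$ of disjoint vertex sets. A set $C$ \emph{agrees} with it if $I\subseteq C$ and $C\cap O=\emptyset$. A list of guesses is \emph{exclusive} if no set agrees with two of them. A \emph{labeling} of a vertex set $Y$ is a partition $(\Yin,\Ynb,\Yfar)$ of $Y$. A set $C$ \emph{agrees} with it if $C\cap Y=\Yin$ and $N(C)\cap Y=\Ynb$.
\end{definition}

We will use the following counting argument several times.

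\begin{lemma}\label{lem:pack}
Let $C$ be $k$-secluded, let $I\subseteq C$, and let $P_1,\dots,P_p$ be disjoint connected sets in $G-I$. Then $p\le k+|I|$ in each of the following cases.
\begin{enumerate}
\item[(a)] $C$ is a tree and each $P_i$ has at least two edges to $I$.
\item[(b)] For some $d\ge1$, every minor $H$ of $G[C]$ satisfies $|E(H)|\le d|V(H)|$, and each $P_i$ has at least $2d$ neighbors in $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
At most $k$ of the sets meet $N(C)$. The other $q$ sets are connected and adjacent to $I$, so they lie in $C$. Contract each of them and count its edges to $I$. In case~(a) these edges form a forest, so $2q\le q+|I|$. In case~(b) we get $2dq\le d(q+|I|)$. Either way $q\le|I|$.\qed
\end{proof}

The next lemma explores the graph from a root $r$ towards an arbitrary set $X$.

\begin{lemma}\label{lem:explore}
Given $G$, $k$, a vertex $r$, and $X\subseteq V(G)$, one can compute in time $2^{\Oh(k)}(n+m)$ an exclusive list of at most $2^{3k+2}$ guesses such that every $k$-secluded set containing $r$ agrees with one of them. Each listed guess $(I,O)$ has $r\in I$ and $|I|+|O|\le3k+3$, and is of one of two kinds:
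\begin{itemize}
\item \emph{closed}: the component of $r$ in $G-O$ has at most $2k$ vertices of $X$;
\item \emph{crowded}: it comes with a set $W\subseteq X$ of size at most $2k+1$ such that $|C\cap W|\ge k+1$ for every $k$-secluded set $C$ that agrees with $(I,O)$.
\end{itemize}
\end{lemma}
\begin{proof}
Form $G^+$ by attaching a new leaf $x'$ to each $x\in X$, and let $X'$ be the set of these leaves. For $A\subseteq V(G)$ consider the submodular function
\[
f(A):=|N_{G^+}(A)|=|N_G(A)|+|A\cap X|.
\]
We branch on triples $(I,O,Z)$ with $I\subseteq Z\subseteq V(G)$ and $O\subseteq N_G(Z)$, starting from $(\{r\},\emptyset,\{r\})$. Let $\lambda$ be the minimum of $f(A)$ over $Z\subseteq A\subseteq V(G)\setminus O$. By submodularity, the union of two minimizers is a minimizer.
\begin{enumerate}
\item If $|O|>k$, stop without output.
\item If $\lambda>2k$, output $(I,O)$ as crowded and stop.
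\item Replace $Z$ by the largest minimizer. If now $N_G(Z)=O$, output $(I,O)$ as closed and stop.
\item Pick $v\in N_G(Z)\setminus O$. Recurse on $(I\cup\{v\},O,Z\cup\{v\})$ and on $(I,O\cup\{v\},Z)$.
\end{enumerate}
The first call in Step~4 increases $\lambda$, because $Z$ is the largest minimizer. The second increases $|O|$ and does not decrease $\lambda$. Hence the depth is at most $(2k+1)+(k+1)$, which gives both size bounds. The list is exclusive by Step~4.

The value $\lambda$ is the minimum size of a vertex set meeting all paths from $N_{G^+}(Z)$ to $X'\cup O$ in $G^+-Z$. So $2k+1$ rounds of flow augmentation either find $2k+1$ disjoint such paths, or find the minimum cut farthest from $Z$ and with it the largest minimizer. This gives the running time.

We claim that every set $C$ agreeing with $(I,O)$ satisfies $f(C\cup Z)\le f(C)$, that is,
\begin{equation}\label{eq:inv}
|N_G(C\cup Z)|+|(Z\setminus C)\cap X|\le|N_G(C)|.
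\end{equation}
This holds initially. Step~4 does not change $C\cup Z$ in the call with which $C$ agrees. If Step~3 replaces $Z$ by $A$, then $f((C\cup Z)\cap A)\ge\lambda=f(A)$, so submodularity gives $f(C\cup A)\le f(C\cup Z)$. This proves the claim. Since $O\subseteq N_G(C\cup Z)$, no $k$-secluded set is lost in Step~1.

For a guess output in Step~3, the component of $r$ in $G-O$ lies in $Z$, and $|Z\cap X|\le f(Z)\le2k$. For a guess output in Step~2, take the $2k+1$ disjoint paths and let $W$ consist of those $x$ for which one of them ends in $x'$. Let $C$ be $k$-secluded and agree with the guess. Every path meets $N_{G^+}(C\cup Z)$, so it meets $N_G(C\cup Z)$ or ends in some $x'$ with $x\in C\cup Z$. By~\eqref{eq:inv}, at most $k$ paths meet $N_G(C\cup Z)$ or end in an $x'$ with $x\in Z\setminus C$. The other paths give $k+1$ vertices of $C\cap W$.\qed
\end{proof}

For a graph class $\cH$, an \emph{$\cH$-deletion set} of $G$ is a set $X$ with $G-X\in\cH$. We now show how to eliminate the crowded guesses.

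\begin{lemma}[Localization]\label{lem:local}
Let $\cH$ be a non-empty class closed under induced subgraphs and disjoint unions. Suppose that for any induced subgraph of $G$ and any $j\le2k$, time $\tau$ suffices to find an $\cH$-deletion set of size at most $j$ or to report that none exists. Then in total time $2^{\Oh(k)}n(\tau+n+m)$ one can compute, for every vertex $r$, an exclusive list of $2^{\Oh(k)}$ guesses such that:
\begin{enumerate}
\item every connected $k$-secluded set $C\ni r$ with $G[C]\in\cH$ agrees with one of them;
\item each guess $(I,O)$ has $r\in I$ and $|I|+|O|\le5k+3$;
\item for each guess, the component $Z$ of $r$ in $G-O$ contains $I$, and $G[Z\setminus I]\in\cH$.
\end{enumerate}
\end{lemma}
\begin{proof}
We maintain an $\cH$-deletion set $X$ of $G$, initially $V(G)$, and treat the vertices $r$ in turn. Apply Lemma~\ref{lem:explore} to $r$ and $X$. For each crowded guess, with its set $W$, look for an $\cH$-deletion set $W'$ of $G-(X\setminus W)$ with $|W'|<|W|$. If there is one, replace $X$ by the smaller deletion set $(X\setminus W)\cup W'$ and start again with the same $r$. There are at most $n$ restarts over all roots together.

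Suppose no $W'$ is found, and let $C$ be as in item~1. The set $(X\setminus C)\cup N(C)$ is an $\cH$-deletion set of $G$, since it leaves the disjoint union of $G[C]$ and an induced subgraph of $G-X$. Hence for any $W\subseteq X$, deleting $(W\setminus C)\cup N(C)$ from $G-(X\setminus W)$ leaves a graph in $\cH$. If $C$ agreed with a crowded guess, this would delete at most $|W|-(k+1)+k$ vertices, and we would have found a $W'$. So $C$ agrees with a closed guess.

For each closed guess $(I,O)$, the component of $r$ in $G-O$ has at most $2k$ vertices of $X\setminus I$. Distribute them over $I$ and $O$ in all possible ways. Keep a resulting guess if its component $Z$ contains $I$, as it must if a connected set agrees with it. Now $Z\cap X\subseteq I$, which gives item~3.\qed
\end{proof}

From now on, $Z$ denotes the component of $r$ in $G-O$ for the guess at hand. It contains every connected set that agrees with the guess.

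\section{Enumerate large secluded trees}\label{sec:enum}

We apply Lemma~\ref{lem:local} to the class of forests, where $\tau=2^{\Oh(k)}(n+m)$ by the \textsc{Feedback Vertex Set} algorithm of Guo et al.~\cite{Guo}. A tree is \emph{$r$-optimal} if it has maximum weight among the $k$-secluded trees containing $r$.

\subsection{Subroutines for the algorithm}

\begin{lemma}\label{lem:hubs}
Let $(I,O)$ be a guess listed for $r$. In linear time one can either conclude that no $k$-secluded tree agrees with it, or find a set $Y\supseteq I\cup O$ of size $\Oh(k)$ such that, for every $k$-secluded tree $C$ agreeing with it, each vertex of $N(C)\setminus Y$ has at most three neighbors in $C$.
\end{lemma}
\begin{proof}
Root the forest $G[Z\setminus I]$ and process it bottom-up. Let $P_v$ consist of $v$ and the sets $P_u$ of its unmarked children $u$. Mark $v$ if $P_v$ has at least two edges to $I$. The sets $P_v$ of marked vertices are disjoint and connected. By Lemma~\ref{lem:pack}(a) we may reject the guess if more than $k+|I|$ vertices are marked. Otherwise let $M$ be the closure of the marked set and put $Y:=I\cup O\cup M$. Each component of $G[Z\setminus Y]$ is a tree with at most one edge to $I$ and at most two edges to $M$.

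A vertex $s\in N(C)\setminus Y$ lies in such a component $P$. For each neighbor $u\in C$ of $s$, walk from $s$ to $u$ and then along the path in $C$ to $r$. The walk first leaves $P$ by an edge to $I\cup M$. Since $P$ is a tree and no walk returns to $s$, different neighbors $u$ give different such edges. So there are at most three of them.\qed
\end{proof}

Given a labeling of $Y$ with $r\in\Yin$, we define a \emph{reduced graph} $J$. Take the component of $r$ in $G-\Ynb$ and exhaustively contract degree-1 vertices outside $Y$ into their neighbors. For $v\in V(J)$, let $T_v$ consist of $v$ and all vertices contracted into it. Then $T_v$ is a tree, joined to the rest of $G-\Ynb$ only through $v$.

The \emph{nodes} of $J$ are its vertices that lie in $Y$ or have degree at least three. All other vertices have degree two. A \emph{thread} is a non-trivial path, or a cycle, that starts and ends in a node and whose inner vertices are not nodes. The following lemma adapts the three-way case distinction of~\cite{DJK} and adds a bound on the number of threads.

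\begin{lemma}\label{lem:threads}
Let $C$ be an $r$-optimal tree that agrees with $(I,O)$ and with the labeling. Then $C$ is a union of sets $T_v$, and at most $9k+6|Y|$ threads have an end in $C$. Each of them is of one of three types:
\begin{itemize}
\item \emph{full}: $C$ contains all its vertices;
\item \emph{blocked}: $C$ contains all its vertices except one end;
\item \emph{cut}: $C$ contains all its vertices except one inner vertex $a$. In this case $a$ minimizes $w(T_a)$ among the inner vertices.
\end{itemize}
\end{lemma}
\begin{proof}
Since $\Ynb\subseteq N(C)$, no modification of $C$ creates a new neighbor in $\Ynb$. If $C$ meets $T_v$, then it contains $v$, and $C\cup T_v$ is a $k$-secluded tree. By optimality $T_v\subseteq C$.

Follow a thread from an end in $C$ to its first vertex $a\notin C$. If there is none, or if $a$ is the other end, then the thread is full or blocked. Otherwise the successor of $a$ lies in $C$. If it did not, $C\cup T_a$ would be a heavier tree whose neighborhood loses $a$ and gains at most this successor. The path in $C$ from the successor to the node $r$ avoids $a$, so it covers the rest of the thread. Exchanging $T_a$ for the set $T_{a'}$ of another inner vertex gives a $k$-secluded tree, so $w(T_a)$ is minimum.

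The set $C\cap V(J)$ is a tree of $J$, and by Lemma~\ref{lem:hubs} at most $3k$ edges of $J$ leave it. Hence the sum of $\deg_J(v)-2$ over the nodes $v\in C$ is at most $3k$. We have $\deg_J(v)\le3(\deg_J(v)-2)$ for nodes outside $Y$, and $\deg_J(v)\le3(\deg_J(v)-2)+6$ for nodes in $Y$. So the nodes in $C$ have total degree at most $9k+6|Y|$.\qed
\end{proof}

\subsection{The algorithm}

Fix $r$. For every guess $(I,O)$ listed for $r$ that Lemma~\ref{lem:hubs} does not reject, and every labeling of its set $Y$ with $I\subseteq\Yin\subseteq Y\setminus O$, compute $J$ and do the following.
\begin{enumerate}
\item Start with the set $R=\{r\}$ of reached nodes. While some thread with an end in $R$ has no type, take the first such thread and branch on its three types. If it is declared full, add its other end to $R$. Abandon a branch that needs more than $9k+6|Y|$ decisions.

\item Keep a completed branch only if $R\cap Y=\Yin$, the full threads contain no cycle, every blocked thread has an end outside $R\cup Y$, and every cut thread has an inner vertex and both ends in $R$.

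\item For each cut thread $Q$, let $M_Q$ be the set of its inner vertices $a$ that minimize $w(T_a)$. Let $\X$ consist of the sets $M_Q$ and of the singletons $\{b\}$, where $b\in\Ynb$ or $b$ is the unreached end of a blocked thread. Discard $\X$ if $|\X|>k$. Let $U$ be the union of the sets $T_v$ over all $v\in R$ and all inner vertices $v$ of threads that have a type.

\item Call $b\in\Ynb$ \emph{safe} if it has a neighbor in $U\setminus\bigcup_Q\bigcup_{a\in M_Q}T_a$. If all of $\Ynb$ is safe, output $(r,\X)$. Otherwise take an unsafe $b$. If it has a neighbor in some $T_a$ with $a\in M_Q$ and $|M_Q|\ge2$, branch on replacing $M_Q$ by $\{a\}$ or by $M_Q\setminus\{a\}$, and repeat this step. If it has no such neighbor, discard $\X$.
\end{enumerate}

\subsection{Proof of correctness}

\begin{lemma}\label{lem:correct}
The output for $r$ is a non-redundant set of descriptions of $k$-secluded trees. Trees with the same description have the same weight, and every $r$-optimal tree is described.
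\end{lemma}
\begin{proof}
Consider a family $\X$ in Step~4. Let $S$ pick one vertex from each member, and let $a_Q$ be the vertex picked from $M_Q$. Every thread with an end in $R$ has a type, so the component of $r$ in $G-S$ is
\begin{equation}\label{eq:tree}
C_S=U\setminus\bigcup\nolimits_Q T_{a_Q}.
\end{equation}
By the tests of Step~2, $C_S$ is a tree with $C_S\cap Y=\Yin$ and $S\setminus\Ynb\subseteq N(C_S)\subseteq S$. Its weight does not depend on $S$. If all of $\Ynb$ is safe, then $N(C_S)=S$. So each output is a description, and its trees are $k$-secluded and agree with the labeling and the guess.

A described tree determines the guess, because the list is exclusive. It also determines the labeling, the types chosen in Step~1, and the choices made in Step~4. Hence the output is non-redundant.

Let $C$ be $r$-optimal, and take the guess and the labeling with which it agrees. By Lemma~\ref{lem:threads}, the branch that assigns each thread its true type is completed. In it $R$ is the set of nodes in $C$, the tests of Steps~2 and~3 succeed, and $C=C_S$ for $S=N(C)$. Each branching in Step~4 retains this $S$ on one side. A family is discarded there only if some $b\in\Ynb$ is adjacent to none of its trees, whereas $\Ynb\subseteq N(C)$. So $C$ is described.\qed
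\end{proof}

\subsection{Runtime analysis}

\begin{lemma}\label{lem:time}
The algorithm outputs $2^{\Oh(k)}$ descriptions for each $r$, and takes time $2^{\Oh(k)}n(n+m)$ for all roots together.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:local} runs within this bound. For each root there are $2^{\Oh(k)}$ guesses and labelings, and Step~1 has depth $\Oh(k)$. In Step~4, the number of unsafe vertices plus the number of non-singleton sets $M_Q$ is at most $k$. It drops in both branches: the first creates a singleton, and the second makes $b$ safe. Each individual step takes time $k^{\Oh(1)}(n+m)$.\qed
\end{proof}

\subsection{Counting and enumerating large secluded trees}

\begin{theorem}\label{thm:enum}
In deterministic time $2^{\Oh(k)}n(n+m)$ one can compute a non-redundant set of at most $2^{\Oh(k)}n$ descriptions that describes exactly the maximum-weight $k$-secluded trees of $G$, and count these trees. Within the same time one can describe and count the $r$-optimal trees for every vertex $r$.
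\end{theorem}
\begin{proof}
For each $r$, keep the descriptions of largest weight. By Lemma~\ref{lem:correct} they describe each $r$-optimal tree once and nothing else.

For the first statement, keep only the roots for which this weight is largest. Fix an order on $V(G)$, and restrict each description with root $r$ to the trees whose first vertex is $r$. By~\eqref{eq:tree} this can be done by considering each $u\in U$ that precedes $r$. If $u\in T_a$ for some $a$ in a current set $M_Q$, replace $M_Q$ by $\{a\}$; otherwise discard the description. Now each maximum-weight tree is described exactly once. In both cases the number of trees is $\sum_{(r,\X)}\prod_{M\in\X}|M|$, and the time bound follows from Lemma~\ref{lem:time}.\qed
\end{proof}

\section{Find a large secluded tree in linear time}\label{sec:linear}

To avoid trying every root, we randomly cover the graph by simple pieces of linear total size and search each piece by dynamic programming.

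\subsection{Subroutines for the algorithm}

\begin{lemma}\label{lem:traces}
Let $A_0$ and $D$ be disjoint vertex sets. Let $A$ range over the $k$-secluded sets that contain $A_0$, avoid $D$, and have a vertex of $A_0$ in every component. Then $N(A)\cap D$ takes at most $8^k$ values.
\end{lemma}
\begin{proof}
Add a vertex $t$ adjacent to all of $D$. Then $N(A)$ separates $A_0$ from $t$, and $A$ is the set reachable from $A_0$ after its removal. So there is an important $(A_0,t)$-separator $P$ of size at most $k$ after whose removal all of $A$ is still reachable. As $t$ is not reachable, $N(A)\cap D\subseteq P$. There are at most $4^k$ important separators of size at most $k$~\cite{CLL,Marx}, and each has at most $2^k$ subsets.\qed
\end{proof}

\begin{lemma}\label{lem:dp}
Let $K\subseteq U\subseteq V(G)$, where $K$ is empty or a tree and $G[U\setminus K]$ has treewidth at most two. A heaviest $k$-secluded tree $C$ of $G$ with $K\subseteq C\subseteq U$, if there is one, can be found in time $2^{\Oh(k)}\sum_{v\in U}(1+\deg_G(v))$.
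\end{lemma}
\begin{proof}
Compute a nice tree decomposition of $G[U\setminus K]$ of width at most two. Add $K$ to every bag, treating it as one element that is forgotten last. Precompute $N(K)\setminus U$ and the number of edges from each vertex of $U\setminus K$ to $K$.

For a bag $\beta$, let $V_\beta$ be the union of $\beta$ and the bags below it. A partial solution is a set $A$ with $K\subseteq A\subseteq V_\beta$ that induces a forest, meets $\beta$ in every component, and is $k$-secluded in $G-(U\setminus V_\beta)$. Its state consists of the sets $A\cap\beta$ and $N(A)\cap\beta$, the partition of $A\cap\beta$ by components, the number $|N(A)\cap V_\beta|$, and the set $N(A)\setminus U$.

Partial solutions with equal states are completed to $k$-secluded trees by the same subsets of $U\setminus V_\beta$. So we keep one heaviest partial solution per state, represented by back pointers. A connected partial solution is recorded as a candidate when its last element is forgotten. At that moment all its neighbors have been counted.

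Apply Lemma~\ref{lem:traces} in $G-(U\setminus V_\beta)$ with $A_0=A\cap\beta$ and $D=V(G)\setminus U$. It shows that only $\Oh((k+1)8^k)$ states occur at each bag. We store only these. The usual introduce, forget, and join operations then take time $2^{\Oh(k)}$ each.\qed
\end{proof}

\subsection{The algorithm}

The \emph{$2$-core} of a graph is obtained by repeatedly deleting a vertex of degree at most one. One \emph{trial} proceeds as follows.
\begin{enumerate}
\item Start with $X=\emptyset$ and maintain the $2$-core $J$ of $G-X$. While $J$ has an unvisited vertex of degree at least three, visit an unvisited vertex of largest degree, and add it to $X$ with probability $1/2$.
\item Call the vertices of degree at least three in $J$ its nodes, and define threads as before. Select each thread independently with probability $1/2$.
\item Let $G_0$ be $G-X$ without the nodes. Apply Lemma~\ref{lem:dp} with $K=\emptyset$ and $U=V(G_0)$. Next, consider each component $K$ of the graph formed by the nodes and the selected threads. If $G[K]$ is a tree, apply Lemma~\ref{lem:dp} with $U$ equal to the union of $K$ and all components of $G_0$ adjacent to a node in $K$. Return the heaviest tree found.
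\end{enumerate}
Each component of $G_0$ is either a component of $G-X$ with at most one cycle, or a tree with at most two edges to nodes. Hence $G_0$ has treewidth at most two, and every vertex lies in at most three of the sets $U$. Degrees only decrease in Step~1, so that step takes linear time with a bucket queue. A trial therefore takes time $2^{\Oh(k)}(n+m)$.

\subsection{Proof of correctness}

Fix a $k$-secluded tree $C$. A run of Step~1 is \emph{good} if every visited vertex of $N(C)$ is added to $X$ and no vertex of $C$ is. The charging scheme below is modeled on that of Cao~\cite{Cao}.

\begin{lemma}\label{lem:tokens}
A good run visits at most $3k$ vertices of $C$.
\end{lemma}
\begin{proof}
For the analysis, extend the run by deleting the remaining vertices of $N(C)$ from $J$ and passing to the $2$-core. Each of them has degree at most two when it is deleted. As $C$ is a tree, none of its vertices survives.

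View all deletions from the initial $2$-core as happening one at a time. When a vertex of $N(C)$ is deleted, it gives a new token to each of its current neighbors in $C$. A vertex of $C$ whose degree drops from a value of at least three \emph{spends} the token it receives; otherwise it keeps the token. A vertex of $C$ is deleted only after its degree has dropped from two to one, so it then holds a token. It passes this token to its remaining neighbor, if it has one in $C$. In this way every drop in degree inside $C$ comes with a token.

A vertex $v\in C$ that is visited with degree $d_v$ spends exactly $d_v-2$ tokens after its visit. Give each of them the value $1/(d_v-2)$, and give all other tokens the value zero. The total value is the number of visited vertices of $C$.

A vertex $s\in N(C)$ deleted with degree at most two creates tokens of total value at most two. Otherwise $s$ is deleted at its visit, with degree $d\ge3$. Its tokens are spent or lost before the next visit. Every vertex $v$ visited earlier has $d_v\ge d$, because $s$ was then unvisited and had degree at least $d$. So the tokens of $s$ have total value at most $d/(d-2)\le3$.\qed
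\end{proof}

\begin{theorem}\label{thm:linear}
There is a randomized algorithm for \textsc{LST} that runs in time $2^{\Oh(k)}(n+m)$. Any set it returns is a $k$-secluded tree. If such a tree exists, it returns one of maximum weight with probability at least $1/2$.
\end{theorem}
\begin{proof}
Let $C$ be optimal. By Lemma~\ref{lem:tokens}, a good run tosses at most $4k$ coins for vertices of $C\cup N(C)$, whatever the other coins show. So Step~1 is good with probability at least $2^{-4k}$.

Suppose it is good. Then $C\cap X=\emptyset$, and the vertices of $N(C)$ in $J$ have degree two. So at most $2k$ edges of $J$ leave the forest $C\cap V(J)$, and the sum of $\deg_J(v)-2$ over this forest is at most $2k$. The nodes in $C$ thus have total degree at most $6k$. With probability at least $2^{-6k}$, among the threads with an end in $C$ we select exactly those contained in $C$. Suppose this happens too.

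If $C$ contains no node, then $C\subseteq V(G_0)$. Otherwise, note that a path of $G-X$ between two vertices of the $2$-core lies in the $2$-core. So the nodes and threads contained in $C$ form a single component $K$ in Step~3, and $K\subseteq C\subseteq U$ for its set $U$. In both cases the trial finds a tree of weight $w(C)$. It suffices to take the best of $2^{10k}$ independent trials.\qed
\end{proof}

\section{Lower bound}\label{sec:lower}

A secluded path can choose one of $\nu$ objects while using only $\Oh(\log\nu)$ neighbors. This permits a reduction in the style of the ``$k\log n$ trick'' of Abrahamson, Downey, and Fellows~\cite{ADF}. As usual, we read $o(k)$ as a function $g(k)$ for which $g(k)/k$ tends to zero at a computable rate.

\begin{theorem}\label{thm:lower}
Let $\Pi$ be a graph class that contains all paths and, for some $h$, no graph with a clique of size $h$. Unless $\mathsf{FPT}=\mathsf{W[1]}$, a largest connected $k$-secluded set $C$ with $G[C]\in\Pi$ cannot be found in time $2^{o(k)}n^{\Oh(1)}$. In particular, this applies to \textsc{LST} with unit weights.
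\end{theorem}
\begin{proof}
We reduce from the $\mathsf{W[1]}$-hard \textsc{Multicolored Clique} problem~\cite{Cygan}. Its input is a $\nu$-vertex graph $H$ with a vertex partition $V_1,\dots,V_q$, and it asks for a clique with one vertex in each class. We may assume that $q\ge2$ and that any two classes are joined by an edge. Put
\[
d:=\lceil2\log_2\nu\rceil,\qquad p:=\tbinom q2,\qquad L:=2dp+1,\qquad k:=qL+2dp.
\]

A \emph{selector} consists of two complete binary trees of depth $d$ whose corresponding leaves are identified. For each pair $i<j$ take a selector, and label its $2^d$ leaves with the edges between $V_i$ and $V_j$, using each edge at least once. Chain the selectors by identifying the second root of each with the first root of the next. Let $s$ and $t$ be the two outer roots.

For each $v\in V(H)$ add $L$ \emph{copies} of $v$, each adjacent to all leaves whose label contains $v$. Turn all copies, together with $k+h$ further vertices, into one clique $Q$. Let $n_0$ be the number of vertices so far. Finally attach a pendant path of $n_0$ new vertices to $s$, and another to $t$. Call the result $G$.

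Suppose $H$ has a multicolored clique. In each selector take the root-to-root path through a leaf labeled with the corresponding edge of the clique. Together with the pendant paths, these form an induced path on more than $2n_0$ vertices. Its neighbors are at most $2d$ vertices per selector and $qL$ copies, so it is $k$-secluded.

Conversely, let $C$ be connected and $k$-secluded with $G[C]\in\Pi$ and $|C|>2n_0$. It has fewer than $h$ vertices in $Q$. If it had any, it would have more than $k$ neighbors, so it avoids $Q$. By its size it meets both pendant paths, and hence it contains a leaf of every selector. All copies of the endpoints of their labels lie in $N(C)$. As $k<(q+1)L$, there are at most $q$ such endpoints. Each class contains at least one, hence exactly one, and these vertices form a clique.

The graph $G$ has size polynomial in $\nu$, and $k\le\alpha q^3\log_2\nu$ for a constant $\alpha$. Let $g(k)=o(k)$. Then either $g(k)\le k/(\alpha q^3)$, so that $2^{g(k)}\le\nu$, or $k$ is bounded by a computable function of $q$. An algorithm with running time $2^{g(k)}n^{\Oh(1)}$ would therefore put \textsc{Multicolored Clique} in $\mathsf{FPT}$.\qed
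\end{proof}

\section{Find large secluded minor-free subgraphs}\label{sec:minor}

In this section, hidden constants depend on the fixed target class.

\subsection{Classes of bounded treewidth}

After localization we use the marking and grouping scheme that Kim et al.~\cite{Kim} developed for deletion problems.

\begin{theorem}\label{thm:tw}
Fix $\eta\ge1$ and a CMSO sentence $\varphi$. Among the connected $k$-secluded sets $C$ for which $G[C]$ has treewidth at most $\eta$ and satisfies $\varphi$, one of maximum weight can be found in deterministic time $2^{\Oh(k)}n^{\Oh(1)}$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:local} to the graphs of treewidth at most $\eta$, for which $\tau=2^{\Oh(k)}n^{2}$~\cite{Kim}. Consider a root $r$ and a listed guess $(I,O)$. We analyze the choices with which an optimal set $C$ agrees, and discard any choice that violates a size bound derived below.

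\emph{Marking.} Compute a rooted tree decomposition of $G[Z\setminus I]$ of width at most $\eta$, and define $V_\beta$ as in Lemma~\ref{lem:dp}. Call a connected subset of $Z\setminus I$ \emph{rich} if it has at least $2\eta$ neighbors in $I$ and avoids all marked bags. While rich sets exist, mark a lowest bag $\beta$ for which $V_\beta$ contains one. Afterwards no rich set meets $V_\beta$: it would avoid $\beta$, and so lie in $V_{\beta'}$ for a child $\beta'$ of $\beta$. Hence the sets that cause the marks are disjoint. By Lemma~\ref{lem:pack}(b) with $d=\eta$, at most $k+|I|$ bags are marked.

Let $Y$ be the union of $I$, $O$, and the bags in the closure of the marked set. Then $|Y|=\Oh(k)$. Each component of $G[Z\setminus Y]$ has at most $(2\eta-1)+2(\eta+1)=4\eta+1$ neighbors in $Y\setminus O$.

\emph{Grouping.} Try all labelings of $Y$ with $I\subseteq\Yin\subseteq Y\setminus O$. Components of $G-Y$ with no neighbor in $\Yin$ avoid $C\cup N(C)$, and we ignore them. The other components lie in $Z$. A \emph{group} is the union of all those that have the same neighborhood in $\Yin$.

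We claim that there are $\Oh(k)$ groups. At most $k$ of the components meet $N(C)$, and the rest lie in $C$. Go through the latter, and whenever one has two neighbors in $\Yin$ that are not yet adjacent, contract it into one of them. The resulting graph on $\Yin$ has treewidth at most $\eta$. It therefore has at most $\eta|\Yin|$ edges and at most $2^\eta|\Yin|$ non-empty cliques. The first number bounds the contracted components. The neighborhood in $\Yin$ of every other component in $C$ is one of the cliques. This proves the claim.

\emph{Replacement.} Let $\psi$ be a CMSO sentence expressing $\varphi$, connectivity, and treewidth at most $\eta$. Graphs with at most $4\eta+1$ numbered boundary vertices fall into finitely many CMSO-definable \emph{types}, such that replacing one side of a separation by a graph of the same type preserves the truth of $\psi$~\cite{Courcelle}.

Let $P$ be a group and $B$ its neighborhood in $\Yin$. Call $A\subseteq P$ \emph{admissible} if it has no neighbor in $\Yfar$. Its \emph{cost} is $|N(A\cup B)\cap P|$, and its type is that of $G[A\cup B]$ with boundary $B$. The graph $G[P\cup B]$ has bounded treewidth. So a heaviest admissible set of each type and cost can be found in polynomial time, by the dynamic program of~\cite{ALS} with a counter for the cost.

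There are $2^{\Oh(k)}$ ways to assign a type and a cost to every group with total cost at most $k$. For each, form the union of $\Yin$ and the corresponding heaviest sets, test whether it is a solution, and keep the best. Consider the assignment given by the sets $C\cap P$. Its union satisfies $\psi$ and weighs at least $w(C)$. Its neighbors in $Y$ lie in $\Ynb$, it has as many neighbors as $C$ in each group, and it has no others. So it is an optimal solution.\qed
\end{proof}

If a finite family $\cF$ contains a planar graph, then $\cF$-minor-free graphs have bounded treewidth~\cite{RS}. Excluding $\cF$ is expressible in CMSO, so Theorem~\ref{thm:tw} applies. By Theorem~\ref{thm:lower}, its dependence on $k$ is optimal whenever all paths are $\cF$-minor-free, unless $\mathsf{FPT}=\mathsf{W[1]}$.

\subsection{Arbitrary excluded minors}

This subsection, and no other part of the paper, relies on the flat wall framework of Sau, Stamoulis, and Thilikos. A \emph{regular flatness pair}~\cite{SSTflat} is a wall together with a certificate that it is flat. The certificate consists of a separation of the graph and a drawing of the side containing the wall. That side is the \emph{compass}, which by convention is connected. A pair remains valid if we add vertices that have no neighbor in its compass. We need no other details of the definition.

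\begin{proposition}[\cite{SSTflat,SSTI,SSTII}]\label{prop:flat}
Fix integers $h,a$ and a finite family $\cF$ of graphs. There is a polynomial $p$ for which each of the following tasks can be done in time $2^{(k+\rho+z+t)^{\Oh(1)}}n^{\Oh(1)}$. Here $\rho\ge3$ is odd.
\begin{enumerate}
\item Given a $K_h$-minor-free graph $G$ and $\rho$, find either a tree decomposition of width $\Oh(\rho)$, or a set $A$ of size bounded in terms of $h$ and a regular flatness pair of $G-A$ of height $\rho$ whose compass has treewidth $\Oh(\rho)$.
\item Given a regular flatness pair of height at least $p(\rho+z)$, find $z$ regular flatness pairs of height $\rho$ in the same graph whose compasses are disjoint subgraphs of the given compass.
\item Given $G$, a set $A$ of at most $a$ vertices, and a regular flatness pair of $G-A$ of height at least $p(k)$ whose compass has treewidth at most $t$, find the vertex set $K$ of a wall of $G$ with the following property. If $|S|\le k$ and $G-S$ is $\cF$-minor-free, then $G-(S\setminus K)$ is $\cF$-minor-free.
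\end{enumerate}
\end{proposition}

Item~1 is the algorithmic Flat Wall Theorem of~\cite{SSTflat}. Item~2 is the packing of subwalls from~\cite{SSTII}, followed by taking tilts. Item~3 is the computation of a homogeneous subwall~\cite{SSTflat,SSTII}, followed by the irrelevant-wall lemma of~\cite{SSTI}. We also use the following theorem of Baste, Sau, and Thilikos.

\begin{proposition}[\cite{BST}]\label{prop:rep}
For every non-empty finite family $\cF$ there is a constant $c$ with the following property. For every $\cF$-minor-free graph $Q$ with $t$ boundary vertices, there is a graph $Q'$ with the same boundary graph and at most $c(t+1)$ vertices such that, for every $P$ with this boundary graph, gluing $P$ to $Q$ gives an $\cF$-minor-free graph if and only if gluing $P$ to $Q'$ does.
\end{proposition}

\begin{lemma}\label{lem:twdp}
Fix a non-empty finite family $\cF$. Let $G$ have non-negative vertex weights and a given tree decomposition of width $t$, and let $r\in V(G)$ and $U\subseteq V(G)\setminus\{r\}$. Consider the sets $S\subseteq U$ of size at most $k$ for which $G-S$ is $\cF$-minor-free. In time $2^{\Oh(t^2)}n^{\Oh(1)}$ one can find one that maximizes the weight of the component of $r$ in $G-S$, or report that there is none.
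\end{lemma}
\begin{proof}
Define the \emph{signature} of an $\cF$-minor-free graph $P$ with $b$ boundary vertices as the set of graphs with the same boundary graph and at most $c(b+1)$ vertices whose gluing to $P$ is $\cF$-minor-free. It is computable by $2^{\Oh(b^2)}$ polynomial-time minor tests~\cite{RS}. Proposition~\ref{prop:rep}, applied to $P$, shows that there are $2^{\Oh(b^2)}$ signatures. Applied to the other side of a gluing, it shows that graphs with the same signature have the same $\cF$-minor-free extensions.

Make the decomposition nice and add $r$ to every bag, so that the root bag is $\{r\}$. A partial solution at a bag $\beta$ is a pair of disjoint sets $S,A\subseteq V_\beta$. We require that $S\subseteq U$, that $|S|\le k$, and that $G[V_\beta]-S$ is $\cF$-minor-free. We also require that $r\in A$, that $N(A)\cap V_\beta\subseteq S$, and that every component of $A$ meets $\beta$.

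The state of $(S,A)$ consists of $|S|$, the sets $S\cap\beta$ and $A\cap\beta$, the partition of $A\cap\beta$ by components, and the signature of $G[V_\beta]-S$ with boundary $\beta\setminus S$. Partial solutions with equal states have the same extensions. So it suffices to combine them bottom-up, keeping for each state one with $w(A)$ maximum. At the root, $A$ is the component of $r$.\qed
\end{proof}

\begin{theorem}\label{thm:minor}
For every fixed non-empty finite family $\cF$, a maximum-weight connected $k$-secluded set that induces an $\cF$-minor-free graph can be found in deterministic time $2^{k^{\Oh(1)}}n^{\Oh(1)}$.
\end{theorem}
\begin{proof}
Let $\cH$ consist of the graphs all of whose components are $\cF$-minor-free. This class is closed under disjoint unions and minors, so it has finitely many minimal forbidden minors~\cite{RS}. It excludes some clique $K_h$. Apply Lemma~\ref{lem:local}, with $\tau=2^{k^{\Oh(1)}}n^3$ by~\cite{SSTII}.

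Try every root $r$, every listed guess $(I,O)$, and every $B\subseteq O$ with $|B|\le k$. Let $D$ be the set of vertices of $Z$ that have a neighbor in $O\setminus B$. Call $S$ \emph{small} if $S\subseteq Z\setminus I$ and $|S|\le k-|B|$. Call a small set \emph{feasible} if $G[Z]-S\in\cH$ and the component $C_S$ of $r$ in $G[Z]-S$ avoids $D$.

If $S$ is feasible, then $N(C_S)\subseteq S\cup B$, so $C_S$ is a solution. Conversely, let $C$ be a solution that agrees with the guess and has $N(C)\cap O=B$. Then $S:=N(C)\cap Z$ is feasible with $C_S=C$, because the other components of $G[Z]-S$ lie in $Z\setminus I$. So it suffices to maximize $w(C_S)$ over the feasible sets, and we may assume $r\notin D$. The maximum is attained by an inclusion-minimal feasible set.

\emph{Expressing feasibility by minors.} Obtain the \emph{markers} $L_0,L_1,L_2$ from $K_{h+6}$ by deleting three edges that form a triangle, a path, and a matching, respectively. They are $2$-connected and contain $K_h$. None is a minor of another, as they are non-isomorphic and have equal numbers of vertices and of edges. To \emph{attach} $L_i$ at $v$ is to identify $v$ with a fixed vertex of a new copy of $L_i$.

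Obtain $\widehat G$ from $G[Z]$ by attaching $L_0$ at every vertex, $L_1$ at $r$, and $L_2$ at every vertex of $D$. New vertices get weight zero. Let $\widehat\cF$ contain each minimal forbidden minor of $\cH$ with $L_0$ attached at every vertex, and also a single edge with $L_1$ attached at one end and $L_2$ at the other. We claim that a small set $S$ is feasible if and only if $\widehat G-S$ is $\widehat\cF$-minor-free.

A forbidden minor in $G[Z]-S$, or a path in it from $r$ to $D$, clearly yields a member of $\widehat\cF$ as a minor. For the converse, let $S$ be feasible and suppose that $\widehat G-S$ has a minor model of a member of $\widehat\cF$. Let $F$ be that member before markers were attached. For $u\in V(F)$, let $W_u$ be the union of the branch sets of the marker $L_i$ at $u$.

Since $L_i$ is $2$-connected, its model restricts to a model in a single block of $\widehat G-S$. That block does not lie in the $K_h$-minor-free graph $G[Z]-S$. It is therefore an attached copy of $L_i$, and all its vertices belong to $W_u$. So $W_u$ contains a vertex of $Z$ at which $L_i$ was attached. The sets $W_u\cap Z$ are disjoint and connected. No edge between two sets $W_u$ lies in an attached marker, since both sets would contain its attachment vertex. Hence the sets $W_u\cap Z$ form a model of $F$ in $G[Z]-S$. This gives a forbidden minor of $\cH$ or a path from $r$ to $D$, a contradiction.

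\emph{Reducing the treewidth.} We delete edges from $\widehat G$, maintaining a graph $G'$ such that:
\begin{enumerate}
\item[(i)] a small set $S$ is feasible if and only if $G'-S$ is $\widehat\cF$-minor-free;
\item[(ii)] for each minimal feasible $S$, the components of $G'-S$ and $\widehat G-S$ have the same vertex sets.
\end{enumerate}
Graphs that exclude a fixed minor are sparse, so there is a constant $d\ge1$ with $|E(H)|\le d|V(H)|$ for all $\widehat\cF$-minor-free graphs $H$. The graph $G'-I$ is $K_{h+7}$-minor-free. Apply items~1 and~2 of Proposition~\ref{prop:flat} to it, with $z=k+|I|+1$ and with heights polynomial in $k$ that are large enough for item~3 below. If we get a tree decomposition, we add $I$ to its bags and stop. Otherwise we get a set $A$ of constant size and $z$ regular flatness pairs of $G'-I-A$ with disjoint compasses of treewidth $k^{\Oh(1)}$.

Suppose that every compass has at least $2d$ neighbors in $I$. Any small set $S$ misses $|I|+1$ of the compasses. Contracting these gives a minor of $G'-S$ with $2|I|+1$ vertices and at least $2d(|I|+1)$ edges. By~(i), no set is feasible, and we discard the current choice.

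Otherwise take a compass with fewer than $2d$ neighbors in $I$, and add these neighbors to $A$. Its pair is then a regular flatness pair of $G'-A$. Apply item~3 to $G'$ with the family $\widehat\cF$ and the parameter $k+1$. Delete an edge $uv$ that lies on a cycle of the resulting wall $K$.

To verify the invariants, let $S$ be small and let $G'-uv-S$ be $\widehat\cF$-minor-free. Then so is $G'-(S\cup\{u\})$, hence $G'-(S\setminus K)$, and hence $G'-S$. This preserves~(i). It also shows that minimal feasible sets avoid $K$. They therefore avoid the cycle through $uv$, which preserves~(ii).

After polynomially many rounds we have a tree decomposition of $G'$ of width $k^{\Oh(1)}$. Apply Lemma~\ref{lem:twdp} to $G'$ and $\widehat\cF$, with $U=Z\setminus I$ and budget $k-|B|$. By~(i) it optimizes over the feasible sets. The value it gives to $S$ is at most $w(C_S)$, with equality for minimal $S$ by~(ii). So the set it returns maximizes $w(C_S)$.\qed
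\end{proof}

\section{Conclusion}\label{sec:concl}

Unless $\mathsf{FPT}=\mathsf{W[1]}$, the optimal parameter dependence for \textsc{$k$-Secluded Tree} is single-exponential. With randomization it can be combined with a linear dependence on the input size. We do not know whether Theorem~\ref{thm:linear} can be derandomized in linear time, and we have not tried to optimize the bases of the exponentials.

The main remaining question is whether Theorem~\ref{thm:minor} can be improved to $2^{\Oh(k)}n^{\Oh(1)}$ for every $\cF$. This would give the same bound for vertex deletion to every minor-closed class. To see this, give all vertices of $G$ weight one, add a universal vertex $u$ of weight $n+1$, and add a universal vertex to each member of $\cF$. An optimal secluded set contains $u$ exactly when $k$ deletions suffice to make $G$ free of the original minors. Already for deletion to planar graphs, the best dependence we know of is $2^{\Oh(k\log k)}$~\cite{JLS}.

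\end{document}
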